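# Private CountSketch with the optimal constant and an optimal seed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagh and Thorup bounded the error of Private CountSketch up to an unspecified constant factor, assuming fully random hashing. We show that a trimmed mean of the same counters has error at most $(1+o(1))\,z_\beta\sqrt{\mu^{-2}+\|\mathrm{tail}(x)\|_2^2/D}$ with probability $1-\beta$. Here $D$ is the number of counters, $\mu$ is the privacy parameter, and $z_\beta$ is the two-sided normal quantile. The median does not achieve this bound. We prove a lower bound with the same leading constant for all private linear sketches. We also give explicit hash functions for $k$ rows and dimension $d$, with an $O(k+\log d)$-bit seed and $O(k)$ update time, under which both our bound and the original one hold. This seed length is optimal.

## 1. Setting and previous results

Let $x\in\mathbb R^d$, let $b$ be even, and let $D=kb$. Given hash functions $h_i:[d]\to[b]$ and $s_i:[d]\to\{\pm1\}$ for $i\in[k]$, Private CountSketch stores
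$$\mathrm{PCS}(x)_{i,t}=\sum_{j:\,h_i(j)=t}s_i(j)x_j+N(0,\sigma^2),$$
with independent noise in each counter. Row $i$ gives the estimate $X_i=s_i(\ell)\,\mathrm{PCS}(x)_{i,h_i(\ell)}$ of $x_\ell$.

Two vectors are neighbours if they differ in one coordinate, by at most 1. Let $\Phi$ be the standard normal distribution function. A mechanism $\mathcal M$ is *$\mu$-GDP* [DRS] if, for all neighbours $x,x'$ and events $E$,
$$\Phi^{-1}(\Pr[\mathcal M(x)\in E])\le\Phi^{-1}(\Pr[\mathcal M(x')\in E])+\mu .$$
It is *$\rho$-zCDP* [BS] if the Rényi divergence of each order $a>1$ between these outputs is at most $\rho a$. For every fixed choice of hash functions, Private CountSketch is $\mu$-GDP and $\mu^2/2$-zCDP, where $\mu=\sqrt k/\sigma$.

Let $\mathrm{tail}_q(x)$ be $x$ with its $q$ entries of largest magnitude set to zero. Put
$$v_q=\sigma^2+\frac{\|\mathrm{tail}_q(x)\|_2^2}{b},\qquad V_q=\frac{v_q}{k}=\frac1{\mu^2}+\frac{\|\mathrm{tail}_q(x)\|_2^2}{D},\qquad z_\beta=\Phi^{-1}(1-\beta/2).$$

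**Error.** Extending Minton and Price's analysis [MP] of CountSketch [CCF], Pagh and Thorup [PT] proved that, for fully random hashing and $\alpha\in[0,1]$,
$$\Pr\Big[|\operatorname{median}_iX_i-x_\ell|>\alpha\max\{\sigma,\|\mathrm{tail}_b(x)\|_2/\sqrt b\}\Big]\le2e^{-\Omega(\alpha^2k)}.\tag{1}$$
To my knowledge this is still the best point-query bound for this sketch. Zhao et al. [Z+] independently obtained a weaker one, and Pagh and Sejer [PS] recently treated inner products. For non-private linear sketches, [MP] gives a lower bound that is tight up to constant factors.

**Hashing.** Pagh and Thorup asked for explicit, space-efficient hash functions that achieve (1). Kacham, Pagh, Thorup and Woodruff [KPTW] gave such functions for bounded integer inputs. With $w$-bit words, their seed has $O(\log d)$ words, an update takes time $O(k\log d)$, and the failure probability gains an additive $2^{-\Omega(w)}$. Their time–space trade-off reaches time $O(k)$ only with a seed of $d^{\Omega(1)}$ words. Jayaram and Woodruff [JW] derandomized a variant of non-private CountSketch with a $(\log\log d)^2$ factor of space overhead.

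## 2. New results

Throughout, $\varepsilon\in(0,1/2]$ is an accuracy parameter. Put $\gamma=\varepsilon/20$. Let $J:[0,1]\to\mathbb R$ be zero outside $[\gamma,1-\gamma]$, equal to $1/(1-3\gamma)$ on $[2\gamma,1-2\gamma]$, and continuous and linear on the two remaining intervals. Then $\int J=1$. With $X_{(1)}\le\dots\le X_{(k)}$ the sorted row estimates, our estimator is the smoothly trimmed mean
$$\hat x_\ell=\sum_{i=1}^kX_{(i)}\int_{(i-1)/k}^{i/k}J(p)\,dp .$$
It needs no knowledge of $\sigma$, the tail norm or the confidence level.

**Theorem 1 (sharp error bound).** There is an absolute constant $c_0>0$ such that the following holds. Let the hash functions be fully random, or drawn from the family $\mathcal H_\varepsilon$ of Theorem 4. For all $x$ and $\ell$, all $q\le c_0\varepsilon^2b$, and all $\frac12\le z\le c_0\varepsilon^3\sqrt k$,
$$\Pr\big[|\hat x_\ell-x_\ell|>(1+\varepsilon)z\sqrt{V_q}\big]\le\min\{2e^{-z^2/2},\ 2\Phi(-z)+\varepsilon\}.$$

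No analysis of the median can give this. Already for $x=0$, the median of $k$ Gaussians has asymptotic variance $\frac\pi2\mu^{-2}$. The median therefore needs about 57% more zCDP budget for the same accuracy.

A *$\mu$-GDP linear sketch with $D$ measurements* uses a random seed to choose a matrix $A\in\mathbb R^{D\times d}$ and an arbitrary randomized map $\mathcal M$. It outputs $\hat x=\mathcal M(Ax)$. The map $x\mapsto\hat x$ must be $\mu$-GDP for every seed. We do not assume that $A$ is sparse or that the noise is additive.

**Theorem 2 (lower bound).** Let $R>0$ and $V=\mu^{-2}+R^2/D$. Suppose such a sketch satisfies $\Pr[|\hat x_\ell-x_\ell|>\theta]\le\beta$ for all $\ell$ and all $x$ with $\|\mathrm{tail}_1(x)\|_2\le R$. If $\beta'=\beta+3e^{-\varepsilon^2d/(2D)}<1$, then
$$\theta\ge\big((1-\varepsilon)z_{\beta'}-\varepsilon\big)\sqrt V-1 .$$
For $\mu^2/2$-zCDP sketches the same holds with the final $1$ replaced by $2+3/\mu$.

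**Corollary 3 (minimax error).** Let $\theta^*$ be the infimum of the errors that $\mu$-GDP linear sketches with $D$ measurements can guarantee, with failure probability $\beta\le1/2$ per query, for all $x$ with $\|\mathrm{tail}_q(x)\|_2\le R$. Along any sequence of parameters with $q\ge1$, $q\log(1/\beta)=o(D)$ and $D\log(1/\beta)=o(d)$,
$$(1-o(1))\,z_\beta\sqrt V-1\ \le\ \theta^*\ \le\ (1+o(1))\,z_\beta\sqrt V .$$
The upper bound is attained by Private CountSketch.

**Theorem 4 (explicit hashing).** Fix an integer constant $A_0\ge1$. There is an explicit family $\mathcal H_\varepsilon$ with seed length $O(\log d+k\log(1/\varepsilon))$ bits and the following properties.

1. On a word RAM with $w\ge\log_2(db)$ and $k\le w^{A_0}$, all $2k$ hash values of a key can be computed in time $O(k\log(1/\varepsilon))$.
2. For all $x\in\mathbb R^d$, $\ell\in[d]$, $\sigma\ge0$, $q\ge0$ and $\alpha\in[0,1]$,
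$$\Pr\big[|\operatorname{median}_iX_i-x_\ell|>\alpha\sqrt{v_q}\big]\le2\exp\big(-\Omega(16^{-q/b}\alpha^2k)\big).$$

Taking $\varepsilon=1/2$ and $q=b$ gives (1) itself, with no additive failure term, an $O(k+\log d)$-bit seed, and constant time per counter touched. For $k,w=\Theta(\log d)$, this reduces both the seed length and the update time of [KPTW] from $O(\log^2d)$ to $O(\log d)$. Section 8 shows that the seed length is optimal for $d\ge D^2$, and that constant independence alone does not imply (1).

**Scope.** The sharp constant requires $q\ll b$. For larger $q$ one can use the median on the same sketch. Theorem 2 concerns GDP and zCDP with a public seed; it does not cover approximate differential privacy at a single pair of parameters. The seed describes the hash functions only, since the noise need not be stored separately.

**Conventions.** The letters $c,C$ denote positive absolute constants that do not depend on $c_0$. We write $d_K$ for Kolmogorov distance and $\xi_i=X_i-x_\ell$ for the row errors. The noise terms $G_i$ in the $\xi_i$ are i.i.d. $N(0,\sigma^2)$ and independent of the hash functions. We prove the upper bounds with any positive $v\ge v_q$ in place of $v_q$. The case $v_q=0$ follows by letting $v\downarrow0$.

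## 3. Why the constant is 1

Under full randomness there is a short argument, with explicit constants and a better dependence on $\varepsilon$. It conditions on absolute values, as in Efron [Ef].

**Proposition 5.** Use fully random hashing. Discard the $r=\lfloor\varepsilon k/8\rfloor$ largest and $r$ smallest $X_i$, and let $\tilde x_\ell$ be the mean of the rest. If $q\le\varepsilon^2b/128$ and $0\le z\le\varepsilon\sqrt k/8$, then
$$\Pr\big[|\tilde x_\ell-x_\ell|>(1+\varepsilon)z\sqrt{V_q}\big]\le2e^{-z^2/2}+e^{-\varepsilon k/20}.$$

*Proof.* The $\xi_i$ are independent and symmetric. Let $M^2=32v/\varepsilon$ and $a_i=\min(|\xi_i|,M)$. In each row, $\ell$ collides with one of the top $q$ keys with probability at most $q/b$. The other keys and the noise contribute variance at most $v$. Hence
$$\mathbb Ea_i^2\le v+M^2q/b\le\bar v:=(1+\varepsilon/4)v,$$
and so $\Pr[|\xi_i|>M]\le\varepsilon/24$. By the Chernoff bound, at most $r$ rows have $|\xi_i|>M$, except with probability $e^{-\varepsilon k/20}$. On that event, clipping the errors to $[-M,M]$ does not change their trimmed mean.

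Let $S$ be the sum of the middle $k-2r$ clipped errors. Given the $a_i$, it is an odd function of independent uniform signs, and flipping sign $i$ changes it by at most $2a_i$. The bounded differences inequality gives $\mathbb E[e^{\zeta S}\mid a]\le\exp(\zeta^2\sum_i a_i^2/2)$.

Take $\zeta=z/\sqrt{k\bar v}$. Then $\zeta^2a_i^2/2\le\varepsilon/4$, and $e^u\le1+(1+\varepsilon/4)u$ on $[0,\varepsilon/4]$. Thus $\mathbb Ee^{\zeta S}\le e^{(1+\varepsilon/4)z^2/2}$, which gives
$$\Pr\big[|S|>(1+\varepsilon/8)z\sqrt{k\bar v}\big]\le2e^{-z^2/2}.$$
Divide by $k-2r\ge(1-\varepsilon/4)k$ and use $(1+\varepsilon/8)^2/(1-\varepsilon/4)\le1+\varepsilon$. ∎

With a short seed the rows are neither independent nor exactly symmetric, so Theorem 1 needs a different argument.

## 4. The hash family

We split each bucket into about $k^2$ classes by pairwise independent hashing. The keys in the class of $\ell$ contribute little. The remaining error can then be made nearly symmetric by randomizing the classes, whose number does not depend on $d$.

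**One row.** Let $r=4A_0$. Let $L$ be the least power of two with $L^r\ge k^2$, and put $m=L^r$. Choose independently:

- $h':[d]\to[b/2]$, with collision probability at most $2/b$ for distinct keys;
- pairwise independent uniform functions $g:[d]\to[m]$ and $s':[d]\to\{\pm1\}$;
- a function $T=(T_1,T_2):[m]\to\{0,1\}\times\{\pm1\}$, described below.

Identifying $[b]$ with $[b/2]\times\{0,1\}$, set
$$h(j)=\big(h'(j),T_1(g(j))\big),\qquad s(j)=s'(j)\,T_2(g(j)).$$

For $T$ we use a constant-depth instance of the generator of [KPTW], a variant of Nisan's [Ni]. Let $n=\lceil3\log_2(8mk)\rceil$. For $i\in[r]$ and $a\in[L]$, independently choose pairwise independent uniform maps $H_{i,a}:\{0,1\}^n\to\{0,1\}^n$. Give the root of the $L$-ary tree of depth $r$ a uniform label in $\{0,1\}^n$. If a node at depth $i-1$ has label $y$, its $a$-th child gets label $H_{i,a}(y)$. Identify the leaves with $[m]$, and read $T$ from the first two bits of their labels.

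For $h'$ use the Carter–Wegman family [CW] modulo a prime $p\in[d,2d]$. For $g$, $s'$ and the $H_{i,a}$ use multiply-add-shift hashing [Di]. A row is then described by a uniform element of $\mathbb Z_N$, where $N$ is $p(p-1)$ times a power of two and
$$\log N=O\big(\log d+k^{1/(2A_0)}\log(2k)\big).$$
This is always $O(\log d+k)$. It is $O(w)$ when $k\le w^{A_0}$, and then a row can be evaluated in constant time.

**All rows.** The Margulis–Gabber–Galil graph on $\mathbb Z_N^2$ joins $(y,y')$ to
$$(y\pm2y',y'),\quad(y\pm(2y'+1),y'),\quad(y,y'\pm2y),\quad(y,y'\pm(2y+1)).$$
It is 8-regular, and its nontrivial eigenvalues have absolute value at most $5\sqrt2<8$ [HLW, §8].

Choose a uniform vertex $\omega_1$, and obtain $\omega_{i+1}$ from $\omega_i$ by $O(\log(1/\varepsilon))$ random steps. We take enough steps that the transition operator $P$ satisfies
$$\|Pf\|_2\le\lambda\|f\|_2\quad\text{whenever }\mathbb Ef=0,\qquad\text{with }\lambda\le c_0\varepsilon.\tag{2}$$
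Row $i$ is described by the first coordinate of $\omega_i$. This is the standard use of expander walks for repetition; see [HLW], and [Bł] for a use in streaming. The seed length and running time in Theorem 4 follow.

Fully random hashing is covered by the same analysis. Take $g$ to be the identity, take $h',s',T$ fully random, and take independent rows, so that $\lambda=0$. The only property of $g$ that we use is that distinct keys collide with probability at most $k^{-2}$.

## 5. Three lemmas

**Lemma 6.** Let $T^*$ be a fully random table. For any real-valued functions $f_a$,
$$d_K\Big(\sum_af_a(T(a)),\ \sum_af_a(T^*(a))\Big)\le\frac1{4k}.$$

*Proof.* Let $\hat F$ be the empirical distribution function of $K$ pairwise independent samples from $F$. We claim that $\mathbb E\,d_K(\hat F,F)\le2K^{-1/3}$. Put $t=\lceil K^{1/3}\rceil$ and $y_j=F^{-1}(j/t)$ for $0<j<t$. By monotonicity, $d_K(\hat F,F)$ is at most $1/t$ plus the largest deviation at the $y_j$ and their left limits. Each of these $2(t-1)$ deviations has second moment at most $1/(4K)$. Their maximum therefore has mean at most $\sqrt{(t-1)/(2K)}$, which proves the claim.

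For a node $u$ at depth $i$, let $S_u(y)$ be the sum over the leaves below $u$ when $u$ has label $y$. Let $F_u$ be the law of $S_u(y)$ for uniform $y$. It is a random law, determined by the maps $H_{j,a}$ with $j>i$. Let $F_u^*$ be the law of the same sum under $T^*$. At a leaf, $F_u=F_u^*$.

At an internal node, condition on the maps with $j>i+1$. The $2^n$ values $S_u(y)$ are then pairwise independent. Each has as its law the convolution of the $F_{u'}$ over the children $u'$ of $u$. Since $d_K$ is subadditive under convolution,
$$\mathbb E\,d_K(F_u,F_u^*)\le2\cdot2^{-n/3}+\sum_{u'}\mathbb E\,d_K(F_{u'},F^*_{u'}).$$
There are at most $m$ internal nodes when $L\ge2$, and the lemma is trivial when $L=1$. At the root the bound is thus $2m2^{-n/3}\le1/(4k)$. Averaging over the maps finishes the proof. ∎

**Lemma 7 (one row).** Let $\xi$ be a row error. There are jointly distributed variables $W,U$, with $W$ symmetric, such that for all $y>0$:

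- (a) $d_K(\xi,W+U)\le1/k$;
- (b) $\mathbb E\min(W^2,y^2)\le v+y^2q/b$ and $\mathbb E\min(U^2,y^2)\le2k^{-2}(v+y^2q/b)$;
- (c) $\Pr[|W|\le y]\ge4^{-q/b}\,y\big/\big(9\sqrt{y^2+v}\big)$.

*Proof.* Let $a_0=g(\ell)$, and define
$$Z_a=s'(\ell)\sum_{j\ne\ell:\ h'(j)=h'(\ell),\ g(j)=a}s'(j)x_j,\qquad \chi_a=T_2(a)T_2(a_0)\,\mathbf 1[T_1(a)=T_1(a_0)].$$
Then $\xi=Z_{a_0}+\sum_{a\ne a_0}\chi_aZ_a+G$. Define $\chi_a^*$ in the same way from $T^*$, and put
$$U=Z_{a_0},\qquad W=\sum_{a\ne a_0}\chi_a^*Z_a+G .$$
Given $(h',g,s')$, the $\chi_a^*$ with $a\ne a_0$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. So $W$ is symmetric.

(a) Fix $h',g,s',G$ and one of the four possible values $\tau$ of $T(a_0)$. The event $\{T(a_0)=\tau,\ \xi>t\}$ is a threshold event for a sum $\sum_af_a(T(a))$: make $f_{a_0}$ very negative at the other three values. Apply Lemma 6 and sum over $\tau$.

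(b) Call the top $q$ keys, other than $\ell$, heavy. Define $Z_a'$, $U'$ and $W'$ by omitting the heavy keys. Pairwise independence of $s'$ gives
$$\mathbb E\sum_aZ_a'^2\le\frac{2\|\mathrm{tail}_q(x)\|_2^2}b,\qquad \mathbb EU'^2\le\frac{2v}{k^2}.$$
With $Q=\sigma^2+\frac12\sum_aZ_a'^2$, we get $\mathbb EW'^2\le\mathbb EQ\le v$. Union bounds give $\Pr[W\ne W']\le q/b$ and $\Pr[U\ne U']\le2q/(bk^2)$. Both claims follow.

(c) Fix $(h',g,s')$. Let $K$ be the number of classes $a\ne a_0$ containing a heavy key $j$ with $h'(j)=h'(\ell)$. Then $\mathbb EK\le2q/b$. With probability $2^{-K}$, all these classes have $\chi_a^*=0$.

Condition on that event. Each remaining $\chi_a^*$ is distributed as half the difference of two independent signs. So $W$ is distributed as $W_1-W_2$, with $W_1,W_2$ i.i.d., centred, and of variance at most $Q/2$. By Chebyshev's inequality, $|W_1|\le\sqrt Q$ with probability at least $1/2$. Partition $[-\sqrt Q,\sqrt Q]$ into at most $1+2\sqrt Q/y$ intervals of length at most $y$. By Cauchy–Schwarz, $W_1$ and $W_2$ lie in the same interval with probability at least
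$$\frac y{4(y+2\sqrt Q)}\ge\frac y{9\sqrt{y^2+Q}}.$$
The function $2^{-K}(y^2+Q)^{-1/2}$ is jointly log-convex and decreasing in both variables. Jensen's inequality gives (c). ∎

Part (c) is a version of the small-ball estimate of [MP]. The next lemma belongs to the standard spectral theory of Markov chains (cf. [Le]). We include a proof because its leading constant matters.

**Lemma 8 (many rows).** Assume (2), with $c_0$ small. Let $Y_i=f(\omega_i,G_i)$ have mean zero and variance $\nu$, with $|Y_i|\le B$. Let $S=\sum_{i\le k}Y_i$.

- (a) For $u\ge0$, $\Pr[|S|\ge uBk]\le2e^{-cu^2k}$.
- (b) If $\bar\nu\ge\nu$ and $0<zB\le\sqrt{k\bar\nu}/10$, then
$$\Pr\big[|S|>\big(1+C\lambda+CzB/\sqrt{k\bar\nu}\big)z\sqrt{k\bar\nu}\big]\le2e^{-z^2/2}.$$
- (c) $\mathbb ES^2\le2k\nu$. If $\nu>0$, then $d_K\big(S/\sqrt{k\nu},N(0,1)\big)\le C\big(\lambda+B/\sqrt{k\nu}\big)$.

*Proof.* We first show that, for complex $\zeta$ with $|\zeta|B\le1/10$,
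$$\mathbb Ee^{\zeta S}=\exp\Big(\tfrac12k\nu\zeta^2+O\big(k\nu|\zeta|^2(\lambda+|\zeta|B)\big)\Big).\tag{3}$$
Let $\varphi(\omega)=\mathbb E[e^{\zeta Y_1}\mid\omega_1=\omega]$, $\bar\varphi=\mathbb E\varphi$ and $\delta=\|\varphi-\bar\varphi\|_2$. Then $|\varphi-1|\le0.11$ and $\delta\le1.1|\zeta|\sqrt\nu\le0.11$.

Put $u_0=1$ and $u_{i+1}=P(\varphi u_i)$. Write $u_i=a_i+r_i$ with $a_i=\mathbb Eu_i$. Then $a_k=\mathbb Ee^{\zeta S}$, and
$$|a_{i+1}-\bar\varphi a_i|\le\delta\|r_i\|_2,\qquad\|r_{i+1}\|_2\le\lambda\big(\delta|a_i|+1.11\|r_i\|_2\big).$$
For $\lambda\le0.1$, induction gives $\|r_i\|_2\le2\lambda\delta|a_i|$. Indeed, this bound implies $|a_{i+1}|\ge0.8|a_i|$ and $\|r_{i+1}\|_2\le1.3\lambda\delta|a_i|$. Therefore
$$a_{i+1}/a_i=\bar\varphi+O(\lambda\delta^2)=1+\tfrac12\nu\zeta^2+O\big(\nu|\zeta|^2(\lambda+|\zeta|B)\big).$$
Summing logarithms, and using $\nu\le B^2$, proves (3).

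Part (a) is trivial for $u>1$. Otherwise it follows from Markov's inequality with $\zeta=\pm cu/B$. Part (b) follows in the same way with $\zeta=\pm z/\sqrt{k\bar\nu}$.

For (c), the second moment bound follows from $|\mathbb EY_iY_j|\le\lambda^{|i-j|}\nu$. For $|t|\le t_0:=c\sqrt{k\nu}/B$, (3) shows that the characteristic function of $S/\sqrt{k\nu}$ differs from $e^{-t^2/2}$ by at most
$$C\big(\lambda+|t|B/\sqrt{k\nu}\big)\,t^2e^{-t^2/4}.$$
Esseen's smoothing inequality bounds $d_K$ by $C/t_0$ plus the integral over $[-t_0,t_0]$ of this difference divided by $|t|$. This proves (c). ∎

## 6. The upper bounds

### Proof of Theorem 4, part 2

Let $y=\alpha\sqrt v$ and $\theta=\alpha4^{-q/b}$. We may assume $\theta^2k\ge1000$, since otherwise the claim is trivial for a small enough implied constant.

By symmetry and Lemma 7(c), $\Pr[W>y/2]\le\frac12-\theta/41$. By Lemma 7(b),
$$\Pr[|U|>y/2]\le\frac2{k^2}\Big(\frac4{\alpha^2}+\frac qb\Big)\le\frac{10}{k^2\theta^2}\le\frac1k .$$
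Lemma 7(a) now gives $\Pr[\xi>y]\le\frac12-\theta/41+2/k\le\frac12-\theta/50$. The same bound holds for $\Pr[\xi<-y]$.

If the median error exceeds $y$ in absolute value, then at least half of the rows err by more than $y$ on the same side. By Lemma 8(a), this has probability at most $\min\{1,4e^{-c\theta^2k}\}\le2e^{-c\theta^2k/2}$. ∎

### Proof of Theorem 1

We use the classical linearization of a smooth L-statistic (cf. [St]). Rescale so that $v=1$. Put $M=2/\sqrt\gamma$ and $\kappa=\max J\le1+0.17\varepsilon$. The hypotheses give $\sqrt k\ge z/(c_0\varepsilon^3)$ and $z\ge1/2$. We take $c_0$ sufficiently small throughout.

For a distribution function $F$, let $\Lambda(F)=\int_0^1J(p)F^{-1}(p)\,dp$. If $F$ is supported on $[-M,M]$, then
$$\Lambda(F)=M-\int_{-M}^MI(F(y))\,dy,\qquad\text{where } I(p)=\int_0^pJ.\tag{4}$$
This holds because $\Lambda(F)$ is the mean of the law with distribution function $I\circ F$.

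Let $\bar\xi_i$ and $\bar W$ be $\xi_i$ and $W$ clipped to $[-M,M]$. Let $F$ and $F_0$ be their respective distribution functions, and let $\hat F$ be the empirical distribution function of the $\bar\xi_i$.

**Bias and variance.** By Lemma 7(a,b),
$$\int|F-F_0|\le2M/k+\mathbb E\min(|U|,2M)\le CM/k .$$
Symmetry gives $\Lambda(F_0)=0$. Hence, by (4) and Lemma 7(b),
$$|\Lambda(F)|\le\frac{CM}k\le\frac{\varepsilon z}{8\sqrt k},\qquad\mathbb E\bar\xi_i^2\le1+\frac{M^2q}b+\frac{CM^2}k\le1+\frac\varepsilon{10}.\tag{5}$$

**Clipping.** By (5), $\Pr[|\xi_i|>M]\le2/M^2=\gamma/2$. By Lemma 8(a), at most $\gamma k$ errors are clipped, except with probability $2e^{-c\varepsilon^2k}$. In that case clipping leaves the empirical quantiles in $(\gamma,1-\gamma)$ unchanged, so $\hat x_\ell-x_\ell=\Lambda(\hat F)$.

**Linearization.** Let $\psi(u)=\int_0^uJ(F(y))\,dy$, $Y_i=\psi(\bar\xi_i)-\mathbb E\psi(\bar\xi_i)$ and $S=\sum_iY_i$. The function $J$ is $(2/\gamma)$-Lipschitz. Taylor's formula in (4) therefore gives
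$$\Lambda(\hat F)=\Lambda(F)+\frac Sk+\mathrm{Rem},\qquad|\mathrm{Rem}|\le\frac1\gamma\int_{-M}^M(\hat F-F)^2 .$$
Since $|\psi(u)|\le\kappa|u|$, we have $|Y_i|\le4M$. By (5), also $\nu:=\mathbb EY_i^2\le\bar\nu:=(1+\varepsilon/4)^2$.

**The remainder.** Integrating the tail bound of Lemma 8(a) gives $\mathbb E\exp\big(ck(\hat F(y)-F(y))^2\big)\le2$ for each $y$. By Jensen's inequality,
$$\mathbb E\exp\Big(\frac{ck}{2M}\int_{-M}^M(\hat F-F)^2\Big)\le2 .$$
Thus $|\mathrm{Rem}|\le\varepsilon z/(8\sqrt k)$, except with probability $2\exp(-c\varepsilon^{5/2}z\sqrt k)$.

The two exceptional probabilities sum to at most $4\exp\big(-cz^2/(c_0\sqrt\varepsilon)\big)\le\frac\varepsilon{20}e^{-z^2/2}$. So the probability in the theorem is at most
$$p_0+\tfrac\varepsilon{20}e^{-z^2/2},\qquad\text{where } p_0=\Pr\big[|S|>(1+3\varepsilon/4)z\sqrt k\big].\tag{6}$$

**The sub-Gaussian bound.** Apply Lemma 8(b) with $(1+\varepsilon/8)z$ in place of $z$. Its correction factor is $1+O(c_0\varepsilon)\le1+\varepsilon/8$. Since $(1+\varepsilon/8)^2(1+\varepsilon/4)\le1+3\varepsilon/4$,
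$$p_0\le2e^{-(1+\varepsilon/8)^2z^2/2}\le2e^{-\varepsilon/32}e^{-z^2/2}\le(2-\varepsilon/20)e^{-z^2/2}.$$
Together with (6), this gives the first bound.

**The Gaussian bound.** If $\nu\le\varepsilon/16$, then Lemma 8(c) and Chebyshev's inequality give $p_0\le8\nu\le\varepsilon/2$. Otherwise the Kolmogorov distance in Lemma 8(c) is at most $C\big(\lambda+1/(\varepsilon\sqrt k)\big)\le\varepsilon/4$. Since $\sqrt\nu\le1+\varepsilon/4$, it follows that $p_0\le2\Phi(-z)+\varepsilon/2$. In both cases (6) gives the second bound. ∎

## 7. The lower bound on the error

Let $c_1=1$ under $\mu$-GDP, and $c_1=2+3/\mu$ under $\mu^2/2$-zCDP. The following lemma is the reason that the privacy variance and the sketching variance add.

**Lemma 9.** Let $\phi(y)$ be the probability of a fixed event when a private mechanism is run on $x'+ye_\ell$. If $Z\sim N(0,\tau^2)$ with $\tau>0$, and $t\ge0$, then
$$\mathbb E\,\phi(Z-t)+\mathbb E\big[1-\phi(Z+t)\big]\ge2\Phi\Big(-\frac{t+c_1}{\sqrt{\mu^{-2}+\tau^2}}\Big).$$

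*Proof.* If $\phi$ takes the value 0 or 1, privacy forces it to be constant, and the claim holds. Otherwise let $f=\Phi^{-1}\circ\phi$. We first show that
$$|f(y)-f(y')|\le\mu(|y-y'|+c_1).\tag{7}$$
Join $y=y_0$ to $y'=y_n$ by $n=\lceil|y-y'|\rceil$ steps of length at most 1. Under GDP, (7) is immediate.

Under zCDP, let $\Gamma(p)=\sqrt{2\ln(1/p)}$, and let $p,p'$ be the probabilities of an event on neighbouring inputs. Hölder's inequality gives $p'\le(e^{a\mu^2/2}p)^{1-1/a}$ for all $a>1$. Taking $a=\Gamma(p)/\mu$ when this exceeds 1 shows that $\Gamma(p')\ge\Gamma(p)-\mu$. So $\Gamma(\phi)$ and $\Gamma(1-\phi)$ change by at most $\mu$ per step.

The same inequality for the pair $N(0,1),N(u,1)$, together with the Gaussian tail bound, gives
$$u\le\Gamma(\Phi(-u))\le u+\Gamma(1/2)\le u+1.2\qquad(u\ge0).$$
If $\phi(y)$ and $\phi(y')$ lie on the same side of $1/2$, it follows that $|f(y)-f(y')|\le\mu n+1.2$. If instead $\phi(y)<1/2<\phi(y')$, choose $j$ with $\phi(y_j)\le1/2\le\phi(y_{j+1})$. Then $-f(y)\le1.2+\mu(j+1)$ and $f(y')\le1.2+\mu(n-j)$. This proves (7).

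Now let $a=f(0)$ and $\phi^*(y)=\Phi\big(a+\mu(y+c_1\operatorname{sgn}y)\big)$. By (7), $\phi\ge\phi^*$ for $y<0$ and $\phi\le\phi^*$ for $y>0$. The density of $Z-t$ is at least that of $Z+t$ for $y<0$, and at most that of $Z+t$ for $y>0$. So replacing $\phi$ by $\phi^*$ cannot increase the left side of the lemma.

The function $\phi^*(y)$ lies between the two values $\Phi(a+\mu(y\pm c_1))$. Also $\mathbb E\,\Phi(u+\mu Z)=\Phi\big(u/\sqrt{1+\mu^2\tau^2}\big)$. The left side is therefore at least
$$\Phi\Big(\frac{a-\mu(t+c_1)}{\sqrt{1+\mu^2\tau^2}}\Big)+\Phi\Big(\frac{-a-\mu(t+c_1)}{\sqrt{1+\mu^2\tau^2}}\Big).$$
This is the Gaussian measure of the complement of an interval of fixed length, so it is smallest at $a=0$. ∎

### Proof of Theorem 2

As in [MP], the hard inputs have a Gaussian tail. Let $\eta=(1-\varepsilon)R/\sqrt d$ and $G\sim N(0,\eta^2I_d)$. Write $\Pr_u$ for probability under the input $x=ue_\ell+G$.

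We have $\|\mathrm{tail}_1(x)\|_2\le\|G\|_2$. Gaussian concentration gives
$$\Pr[\|G\|_2>R]\le e^{-\varepsilon^2d/2},\qquad\Pr\big[|G_\ell|>\varepsilon R/\sqrt D\big]\le2e^{-\varepsilon^2d/(2D)}.$$
So for any $t>\theta+\varepsilon R/\sqrt D$, and all $u$ and $\ell$,
$$\Pr\nolimits_u\big[|\hat x_\ell-u|\ge t\big]\le\beta'.\tag{8}$$

Fix the seed. Let $\Pi$ be the orthogonal projection onto the row space of $A$, and let $p_\ell=\|\Pi e_\ell\|_2^2$. Then $\sum_\ell p_\ell\le D$.

If $p_\ell>0$, write $G=Z\,\Pi e_\ell+G'$, where $Z\sim N(0,\eta^2/p_\ell)$ is independent of $G'$. Since $A\Pi=A$,
$$A(ue_\ell+G)=A\big((u+Z)e_\ell+G'\big).$$
Condition on $G'$ and apply Lemma 9 with $x'=u_0e_\ell+G'$ and the event $\{\hat x_\ell>u_0\}$. Averaging over $G'$ and the seed gives, for every $u_0$,
$$\Pr\nolimits_{u_0-t}[\hat x_\ell>u_0]+\Pr\nolimits_{u_0+t}[\hat x_\ell\le u_0]\ge\mathbb E\,\Psi(p_\ell),$$
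where
$$\Psi(p)=2\Phi\Big(-(t+c_1)\sqrt{\frac p{p\mu^{-2}+\eta^2}}\Big).$$
Seeds with $p_\ell=0$ are covered too: the output then does not depend on $u$, and $\Psi(0)=1$.

Sum this inequality over $u_0=t,3t,\dots,(2n-1)t$. Each of the $n+1$ values $u=0,2t,\dots,2nt$ contributes at most two events. These are disjoint and lie inside the event in (8). Hence $n\,\mathbb E\Psi(p_\ell)\le(n+1)\beta'$. Letting $n\to\infty$ gives $\mathbb E\Psi(p_\ell)\le\beta'$.

The square root in $\Psi$ is concave and increasing in $p$, while $\Phi(-y)$ is convex and decreasing for $y\ge0$. So $\Psi$ is convex and decreasing. Averaging over $\ell$ and applying Jensen's inequality gives $\Psi(D/d)\le\beta'$. That is,
$$t+c_1\ge z_{\beta'}\sqrt{\mu^{-2}+(1-\varepsilon)^2R^2/D}\ge(1-\varepsilon)z_{\beta'}\sqrt V .$$
Finally let $t\downarrow\theta+\varepsilon R/\sqrt D$, and use $R/\sqrt D\le\sqrt V$. ∎

### Proof of Corollary 3

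We use three standard facts. For $\beta\le1/2$ we have $z_\beta>0.67$. Uniformly in such $\beta$, $z_{\beta(1+o(1))}=z_\beta+o(1)$. As $\beta\to0$, $z_\beta\sim\sqrt{2\ln(2/\beta)}$.

For the lower bound, fix $\varepsilon$. The assumption $D\log(1/\beta)=o(d)$ gives $\beta'=(1+o(1))\beta$. Apply Theorem 2, and then let $\varepsilon\to0$.

For the upper bound, fix $\varepsilon$. Take $z=\sqrt{2\ln(2/\beta)}$ if $\beta\le\sqrt\varepsilon$, and $z=z_{\beta-\varepsilon}$ otherwise. Then $z/z_\beta\to1$ as $\varepsilon\to0$, uniformly in $\beta$. Choose
$$k=\lceil z^2/(c_0^2\varepsilon^6)\rceil,\qquad b=2\lfloor D/(2k)\rfloor,\qquad\sigma=\sqrt k/\mu .$$
Since $q\log(1/\beta)=o(D)$, we have $q/b\to0$ and $kb/D\to1$. Apply Theorem 1, and then let $\varepsilon\to0$. ∎

## 8. Limits on the hash functions

**Proposition 10.** Let $d\ge D^2$, and let $k$ exceed a suitable constant. Any family satisfying (1) has seed length $\Omega(k+\log d)$.

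*Proof.* Let the seed be uniform on $N$ values, and choose $n=\min\{N,\lfloor d/(2D)\rfloor\}$ of them. The common kernel of their sketch matrices has dimension at least $d/2$. The projection $\Pi$ onto this kernel therefore has $\Pi_{\ell\ell}\ge1/2$ for some $\ell$.

Let $x$ be a positive multiple of $\Pi e_\ell$ with $\|x\|_2\ge\sigma$. Then $x_\ell\ge\|x\|_2/\sqrt2$. The chosen seeds cannot distinguish $x$ from $-x$. So on one of these inputs, the error exceeds $\|x\|_2/2$ with probability at least $n/(2N)$.

By (1) with $\alpha=1/2$, we get $n/N\le4e^{-\Omega(k)}<1$. Hence $n=\lfloor d/(2D)\rfloor$ and $N\ge\lfloor d/(2D)\rfloor\,e^{\Omega(k)}/4$. ∎

**Proposition 11.** For every constant $r$, there are $r$-wise independent hash functions, independent across rows, for which (1) fails.

*Proof.* We may assume $r$ is odd. Fix $b\ge r$, $\sigma=1$, $\ell=r+1$ and $x=t(e_1+\dots+e_r)$, so that $\mathrm{tail}_b(x)=0$. Let $h$ be fully random. Let $s$ be uniform subject to $s(1)\cdots s(r+1)=1$, which makes it $r$-wise independent.

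The $r$ relative signs $s(j)s(\ell)$ are uniform subject to having product 1. The row error is therefore conditionally symmetric unless all $r$ keys collide with $\ell$. As $t\to\infty$, $\mathbb E\operatorname{sgn}\xi$ tends to $b^{-r}$ times the top Fourier coefficient of the majority function. That coefficient is $\pm2^{1-r}\binom{r-1}{(r-1)/2}\ne0$.

For a large fixed $t$, the law of $\xi$ thus has a nonzero median, which is unique because $\xi$ has a positive density. The sample median converges to it as $k\to\infty$, contradicting (1). ∎
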